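\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1.} \emph{#2}\par\noindent}

\begin{document}
\title[Lipschitz wellposedness of the two-phase flow ODE]{Lipschitz wellposedness of the two-phase flow ODE\\ for rough interfaces or rough densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pathlines of a two-phase flow with phase change solve
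\[
\dot x(t)=v(t,x(t)),\qquad x(t_0)=x_0,
\]
where $v$ is Lipschitz in $x$ within each phase and jumps at a moving interface. Bothe proved unique solvability under the no-slip condition and the interfacial mass balance, for $\mathcal C^{1,2}$-interfaces and Lipschitz densities. We show that either of these two regularity assumptions can be removed, and that the flow map is in fact locally bi-Lipschitz. For Lipschitz densities, the interface only has to be a null set, with an integrable bound on the mass transfer rate near points where the densities coincide. The constants do not depend on its geometry, and moving contact lines are covered. For an interface with Lipschitz normal, the flow is locally bi-Lipschitz if and only if it locally conserves some measurable density that is bounded above and below. Two examples show that uniqueness fails if Lipschitz continuity of the densities in the first result, or of the normal in the second, is relaxed to H\"older continuity of every order less than one.
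\end{abstract}
\maketitle

\section{Introduction}
Let $J\subset\R$ be an open interval and $\Omega\subset\R^n$ an open set. A particle carried by a velocity field $v:J\times\Omega\to\R^n$ moves according to
\begin{equation}\label{IVP}
\dot x(t)=v(t,x(t)),\qquad x(t_0)=x_0.
\end{equation}
If $v$ is Lipschitz in $x$, then \eqref{IVP} generates a locally bi-Lipschitz flow, on which material volumes and Lagrangian coordinates are based. In a two-phase flow with evaporation or condensation, however, $v$ jumps at the moving interface $\Sigma(t)$. Particles may cross this interface or graze it, possibly infinitely often in finite time.

Existence of solutions is provided by Filippov's theory \cite{Fil}. The classical uniqueness criteria ask for a one-sided Lipschitz condition, for some form of strict transversality \cite[\S10]{Fil}, or for bounded directional variation \cite{Bressan}. None of these holds for a general two-phase flow. The theory of DiPerna and Lions \cite{DL}, extended to $BV$ fields by Ambrosio \cite{Amb} and to nearly incompressible $BV$ fields by Bianchini and Bonicatto \cite{BB}, yields flows that are defined only almost everywhere. More is known for $n=1$, where a conservation law supplies a mass coordinate which is constant along pathlines; see Gusev \cite{Gusev} and, for related scalar equations, Bressan and Shen \cite{BS}.

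The closest earlier result is due to Bothe \cite[Theorem~1]{Bothe}. He assumes that $\{\Sigma(t)\}$ is a $\mathcal C^{1,2}$-family of hypersurfaces without boundary, that the one-sided velocities $v^\pm$ are continuous and locally Lipschitz in $x$, and that
\begin{equation}\label{jump}
\rho^+(v^+\cdot n_\Sigma-V_\Sigma)=\rho^-(v^-\cdot n_\Sigma-V_\Sigma),\qquad v^+-v^-\in\R\,n_\Sigma\qquad\text{on }\Sigma(t)
\end{equation}
with locally Lipschitz densities $\rho^\pm>0$. Here $n_\Sigma$ is the unit normal and $V_\Sigma$ the normal speed of the interface, and \eqref{jump} consists of the mass balance and the no-slip condition. His conclusion is that \eqref{IVP} has a unique local solution, forward and backward in time. Moving contact lines are left open in \cite{Bothe}; for their geometry see \cite{BK2}. Bothe and K\"ohne \cite{BK} have since shown that uniqueness can fail in the presence of slip.

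We keep the two physical conditions \eqref{jump} and determine how much regularity they require.
\begin{itemize}
\item \emph{For Lipschitz densities, the interface needs no regularity} (Theorem~\ref{T1}). It may be any null set which is the common boundary of two open phases. The flow is locally bi-Lipschitz, with constants independent of the geometry of the interface. This also gives wellposedness up to an impermeable wall with moving contact lines (Corollary~\ref{wall}).
\item \emph{For an interface with Lipschitz normal, the density needs no regularity} (Theorem~\ref{T2}). Under the no-slip condition, local conservation of a measurable density that is bounded above and below is necessary and sufficient for a locally bi-Lipschitz flow. Uniqueness extends to velocities with an Osgood modulus.
\item \emph{Both results are sharp on the H\"older scale, and they cannot be combined} (Theorem~\ref{T3}). In particular, no-slip and exact conservation of a density bounded above and below do not imply uniqueness, even for an interface of class $\mathcal C^{1,\alpha}$ for all $\alpha<1$.
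\end{itemize}
Each of Theorems~\ref{T1} and~\ref{T2} contains Bothe's theorem. In Theorem~\ref{T1} we retain an integrable bound on the mass transfer rate. This bound is automatic in the setting of \cite{Bothe} and wherever $\rho^+\ne\rho^-$. We do not know whether it can be omitted at the remaining points.

From \cite{Bothe} we take the idea of weighting the normal part of the distance of two particles with the density. In place of a pointwise weight we use the content of a small cylinder between the particles, which is a local version of the one-dimensional mass coordinate. For a rough interface, the main task is to find an axis for this cylinder. We show that the jump conditions themselves make the interface flat on the scale on which particles move through it.

\section{Weak form of the sharp interface model}
Let $Q=J\times\Omega$.
\begin{defi}\label{partition}
A \emph{two-phase partition} of $Q$ is a disjoint decomposition $Q=G^+\cup G^-\cup\M$ in which $G^\pm$ are open and $\M=Q\cap\partial G^+=Q\cap\partial G^-$ is a Lebesgue null set in $\R^{n+1}$. The sections of $G^\pm$ and $\M$ at time $t$ are denoted by $\Omega^\pm(t)$ and $\Sigma(t)$, and $\chi$ is the indicator function of $G^+$.
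\end{defi}
An inequality involving $k(t)$ is said to hold \emph{locally} if each point of $Q$ has a neighborhood on which it holds with some $k\in L^1(J)$. The velocities $v^\pm:Q\to\R^n$ are measurable in $t$ and satisfy, locally,
\begin{equation}\tag{V}\label{V}
|v^\pm(t,x)|\le k(t),\qquad |v^\pm(t,x)-v^\pm(t,y)|\le k(t)|x-y|.
\end{equation}
Functions given on one side of a graph, as in \cite{Bothe}, are extended locally to be constant in the vertical direction on the other side. We put
\[
v=\chi v^++(1-\chi)v^-,\qquad u=v^+-v^-.
\]

Let $\rho^\pm:Q\to(0,\infty)$ be locally Lipschitz in $(t,x)$ and $\rho=\chi\rho^++(1-\chi)\rho^-$. Let $A$ be a locally Lipschitz field of symmetric positive definite matrices on $Q$. With derivatives in the sense of distributions and $(\curl f)_{il}=\partial_if_l-\partial_lf_i$, the interface conditions are
\begin{align}
&\partial_t\rho+\dv(\rho v)\in L^1_{\rm loc}(Q),\tag{M}\label{Mass}\\
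&\curl(Av)\in L^1_{\rm loc}(Q),\tag{N}\label{N}\\
&|u|\le k(t)\,|\rho^+-\rho^-|\quad\text{on }\M,\text{ locally}.\tag{S}\label{S}
\end{align}
If $\M$ is a Lipschitz graph $x_n=h(t,x')$ and $A=\Id$, then \eqref{Mass} and \eqref{N} say, by the divergence theorem, that \eqref{jump} holds a.e.\ on $\M$. In that case $u=\dot m\,(1/\rho^+-1/\rho^-)\,n_\Sigma$, where the mass transfer rate $\dot m$ is the common value in the first equation of \eqref{jump}. So \eqref{S} holds as well. Condition \eqref{S} also follows from \eqref{V} near any point at which $\rho^+\neq\rho^-$. The matrix $A$ allows for curvilinear coordinates, and for slip with $u$ parallel to $A^{-1}n_\Sigma$.

These conditions admit singular interfaces with phase change. For example, let $G^\pm=\{\pm\phi>0\}$ and $A=\Id$. With constant densities and $v^\pm=\nabla\phi/\rho^\pm$, one may take $\phi=x_1x_2$ or $\phi=x_2^2-x_1^3$. A pinch-off is given by $\phi=x_1^2+x_2^2-x_3^2+t$ with $\rho^-=1$, $\rho^+=1+|\nabla\phi|^2$, $v^-=0$ and $v^+=-\nabla\phi/\rho^+$. Here \eqref{S} holds with $k(t)=|t|^{-1/2}$.

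Products with derivatives of $\chi$ are defined by $a\,\partial\chi=\partial(a\chi)-\chi\,\partial a$. Then \eqref{Mass} and \eqref{N} are equivalent to
\begin{equation}\label{weak}
(\rho^+-\rho^-)\,\partial_t\chi+(\rho^+v^+-\rho^-v^-)\cdot\nabla\chi=0,\qquad (Au)\wedge\nabla\chi=0,
\end{equation}
where $(a\wedge\nabla\chi)_{il}=a_i\partial_l\chi-a_l\partial_i\chi$. Indeed, up to sign and locally integrable terms, the left-hand sides are the distributions in \eqref{Mass} and \eqref{N}, and they are supported in the null set $\M$. By approximation, \eqref{weak} may be tested with Lipschitz functions of compact support, and hence multiplied by Lipschitz functions. Put
\begin{equation}\label{wj}
\gamma=1-\rho^+/\rho^-\qquad\text{and, where }\gamma\ne0,\qquad j=u/\gamma,\quad w=v^+-j.
\end{equation}
On the set $\{\gamma\neq0\}$ we have
\begin{equation}\label{vpm}
v^+=w+j,\qquad v^-=w+(\rho^+/\rho^-)\,j,
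\end{equation}
and \eqref{weak} becomes
\begin{equation}\label{kin}
\partial_t\chi+w\cdot\nabla\chi=0,\qquad (Aj)\wedge\nabla\chi=0.
\end{equation}

\section{Moving interfaces without regularity}\label{geo}
In this section and the next we study \eqref{kin} for a two-phase partition of $J\times B_1$, where $B_r=B_r(0)$. We fix $\Lambda\ge1$ and assume the following.
\begin{itemize}
\item The fields $w$ and $j$ are measurable in $t$, bounded by $\Lambda$ and $\Lambda$-Lipschitz in $x$.
\item $|A|$, $|A^{-1}|$ and the Lipschitz constant of $A$ are at most $\Lambda$, and \eqref{kin} holds.
\item $|J|\le\eta^2$, where $0<\eta\le\eta_0$ and $\eta_0=\eta_0(n,\Lambda)$ is sufficiently small.
\end{itemize}
The constants $C$, and those in $O(\cdot)$, depend only on $n$ and $\Lambda$. The flow $W_s^t$ of $w$ is defined on $B_{3/4}$ for all $s,t\in J$, and Gronwall's lemma gives
\begin{equation}\label{W}
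|W_s^t\xi-\xi|\le\Lambda|t-s|,\qquad \Lip(W_s^t-\Id)\le2\Lambda|t-s|.
\end{equation}

\begin{lem}\label{inv}
{\rm(a)} For $s\in J$ and $\xi\in B_{3/4}$, the curve $t\mapsto(t,W_s^t\xi)$ stays in one of the sets $G^+$, $G^-$, $\M$. Inside $B_{3/4}$, every $\Sigma(s)$ is a null set and is the boundary of both $\Omega^+(s)$ and $\Omega^-(s)$.

{\rm(b)} There is a set $J_0\subset J$ of full measure with the following property. Let $t\in J_0$, and let $e$ be a Lipschitz field orthogonal to $Aj(t,\cdot)$ on an open subset of $B_{3/4}$ on which $j(t,\cdot)\neq0$. Then each integral curve of $e$ stays in one of the sets $\Omega^+(t)$, $\Omega^-(t)$, $\Sigma(t)$.
\end{lem}
\begin{proof}
(a) The map $X(t,\xi)=(t,W_s^t\xi)$ is bi-Lipschitz from $J\times B_{3/4}$ onto an open set. By the commutator lemma \cite[Lemma~II.1]{DL}, the spatial mollifications $\chi_\delta$ of $\chi$ satisfy $\partial_t\chi_\delta+w\cdot\nabla\chi_\delta\to0$ in $L^1_{\rm loc}$. Hence $\chi\circ X$ agrees a.e.\ with a function of $\xi$ alone. By Definition~\ref{partition}, $G^+$ consists exactly of the points near which $\chi=1$ a.e., and $G^-$ of those near which $\chi=0$ a.e. The preimages of $G^+$, $G^-$, $\M$ under $X$ are therefore products of $J$ with their sections at time $s$. This gives all assertions.

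(b) A countable dense set of test functions shows that, for a.e.\ $t$, we have $a\wedge\nabla\chi(t,\cdot)=0$ with $a=Aj(t,\cdot)$. Multiplying the component $(i,l)$ by $a_ie_l/|a|^2$ and summing, we get $e\cdot\nabla\chi(t,\cdot)=0$. By (a), the sets $\Omega^\pm(t)$ and $\Sigma(t)$ define a stationary two-phase partition, and the argument for (a) applies locally to the flow of $e$.
\end{proof}

Where $j\ne0$, define
\[
N=\frac{Aj}{|Aj|},\qquad \Pi=\frac{j\otimes N}{j\cdot N}=\frac{A^{-1}N\otimes N}{A^{-1}N\cdot N}.
\]
Thus $\Pi$ is the projection onto $\R j$ along $N^\perp$. We have $j\cdot N\ge\Lambda^{-2}|j|$, and $\Pi$ is a Lipschitz function of $(A,N)$ which is even in $N$. Whenever the left-hand side is defined,
\begin{equation}\label{space}
|N(t,\xi)-N(t,\tilde\xi)|+|\Pi(t,\xi)-\Pi(t,\tilde\xi)|\le C\,\frac{|\xi-\tilde\xi|}{|j(t,\xi)|}.
\end{equation}
Although $j$ is only measurable in time, its direction turns at a bounded rate on the interface. The proof uses touching balls, as in Bony's work on invariant sets \cite{Bony}.

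\begin{lem}\label{turn}
Let $p$ be a trajectory of $w$ with $p(t)\in\Sigma(t)\cap B_{1/2}$ on $J$. If $s,t\in J_0$ and $j$ vanishes neither at $(s,p(s))$ nor at $(t,p(t))$, then
\[
|\Pi(t,p(t))-\Pi(s,p(s))|\le C|t-s|.
\]
\end{lem}
\begin{proof}
Since $\Sigma(t)$ is a null set near $p(t)$, there are points outside $\Sigma(t)$ converging to $p(t)$. Their nearest points in $\Sigma(t)$ also converge to $p(t)$. By continuity in the spatial variable, we may thus assume that $p(t)$ lies on the boundary of an open ball disjoint from $\Sigma(t)$. Let $\nu$ be the unit normal of this ball at $p(t)$.

Given a unit vector $e\perp N(s,p(s))$, let $c$ be the integral curve of $e-(e\cdot N(s,\cdot))N(s,\cdot)$ with $c(0)=p(s)$. By Lemma~\ref{inv}, $W_s^tc(\sigma)\in\Sigma(t)$, and by \eqref{W},
\[
|W_s^tc(\sigma)-p(t)-\sigma e|\le2\Lambda|t-s|\,|\sigma|+o(\sigma).
\]
These points avoid the ball for both signs of $\sigma$, so $|e\cdot\nu|\le2\Lambda|t-s|$. Hence $N(s,p(s))$ lies within $C|t-s|$ of $\nu$ or of $-\nu$. The same argument with $s=t$ gives $N(t,p(t))=\pm\nu$. Since $A$ is Lipschitz along $p$, the claim follows.
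\end{proof}

At distances small compared with $|j|$, the phases are stacks of almost flat layers. There may be infinitely many layers.

\begin{lem}\label{level}
There is $\kappa_0=\kappa_0(n,\Lambda)>0$ with the following property. Let $t^*\in J_0$, $p^*\in B_{1/2}$, $j(t^*,p^*)\ne0$ and $r>0$ with $\kappa:=r/|j(t^*,p^*)|\le\kappa_0$. Put $N^*=N(t^*,p^*)$. Then there are a Lipschitz function $\phi$ on the tube $\{(t,\xi):|\xi-W_{t^*}^tp^*|<r\}$, a Borel set $E^+\subset\R$ and a null set $E^0\subset\R$ such that:
\begin{enumerate}
\item[(i)] inside the tube, $G^+=\{\phi\in E^+\}$ and $\M=\{\phi\in E^0\}$;
\item[(ii)] the function $\xi\mapsto\phi(t,\xi)-N^*\cdot\xi$ has Lipschitz constant at most $C(\kappa+|t-t^*|)$;
\item[(iii)] every Lipschitz curve $x$ with graph in the tube satisfies, for a.e.\ $t$,
\[
\Big|\frac d{dt}\phi(t,x)-N^*\cdot(\dot x-w(t,x))\Big|\le C(\kappa+|t-t^*|)\,|\dot x-w(t,x)|.
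\]
\end{enumerate}
\end{lem}
\begin{proof}
For small $\kappa_0$, the ball $B_{4r}(p^*)$ lies in $B_{3/4}$, and $|j(t^*,\cdot)|\ge|j(t^*,p^*)|/2$ on it. Use orthonormal coordinates $\xi=(\xi',\xi_n)$ with $p^*=0$ and $N^*=e_n$. By \eqref{space}, the slope $m=-(N'/N_n)(t^*,\cdot)$ satisfies $|m|\le C\kappa$ and $\Lip m\le C\kappa/r$ on $B_{4r}$. For $\xi\in B_{2r}$ solve
\[
\psi'(\sigma)=\xi'\cdot m(\sigma\xi',\psi(\sigma))\quad\text{on }[0,1],\qquad\psi(1)=\xi_n,
\]
and put $\phi^*(\xi)=\psi(0)$. The curve $(\sigma\xi',\psi(\sigma))$ stays in $B_{3r}$. It is an integral curve of the field $(\xi',\xi'\cdot m)$ with $\xi'$ fixed, which is orthogonal to $N$. By Lemma~\ref{inv}(b), the points $\xi$ and $\phi^*(\xi)e_n$ belong to the same one of the sets $\Omega^\pm(t^*)$, $\Sigma(t^*)$. For two points $\xi,\tilde\xi$ we have
\[
|\psi'-\tilde\psi'|\le C\kappa\,(|\xi'-\tilde\xi'|+|\psi-\tilde\psi|),
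\]
so Gronwall's lemma yields $\Lip(\phi^*-\xi_n)\le C\kappa$.

Let $E^+$ and $E^0$ be the sets of those $\sigma\in\phi^*(B_{2r})$ for which $\sigma e_n$ lies in $\Omega^+(t^*)$ and in $\Sigma(t^*)$, respectively. The map $\xi\mapsto(\xi',\phi^*(\xi))$ is bi-Lipschitz from $B_{2r}$ onto an open set $O$. It takes the null set $\Sigma(t^*)\cap B_{2r}$ onto $O\cap(\R^{n-1}\times E^0)$, so $E^0$ is null by Fubini's theorem.

Set $\phi(t,\xi)=\phi^*(W_t^{t^*}\xi)$. Then (i) follows from Lemma~\ref{inv}(a), and (ii) from \eqref{W}. Finally, $\phi(t,x(t))=\phi(t+\tau,W_t^{t+\tau}x(t))$, and for a.e.\ $t$,
\[
x(t+\tau)-W_t^{t+\tau}x(t)=\tau\,(\dot x(t)-w(t,x(t)))+o(\tau).
\]
Thus (ii) at time $t+\tau$ gives (iii).
\end{proof}

\section{Relative displacement of two particles}
In view of \eqref{vpm}, we call a Lipschitz curve $x$ in $B_{1/4}$ \emph{admissible} if, for a.e.\ $t$,
\[
\dot x=w(t,x)+\lambda(t)\,j(t,x),\qquad\Lambda^{-1}\le\lambda(t)\le\Lambda,\qquad\lambda(t)=1\ \text{ if }x(t)\in\Omega^+(t).
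\]

\begin{lem}\label{null}
If $x$ is admissible, then $j(t,x(t))=0$ for a.e.\ $t$ with $x(t)\in\Sigma(t)$.
\end{lem}
\begin{proof}
Suppose that $Z=\{t\in J_0:x(t)\in\Sigma(t),\ j(t,x(t))\ne0\}$ has positive measure. Choose a density point $t^*\in Z$ at which $j(\cdot,x(\cdot))$ is approximately continuous. Apply Lemma~\ref{level} with $p^*=x(t^*)$ and small $\kappa$. By (iii), the Lipschitz function $g(t)=\phi(t,x(t))$ satisfies $\dot g\ge c>0$ on a set of density one at $t^*$. Hence $g([t^*,t^*+\tau])$ has measure at least $c\tau-o(\tau)$. But this image is contained in $E^0\cup g([t^*,t^*+\tau]\setminus Z)$, which has measure $o(\tau)$.
\end{proof}

The next estimate is the core of the proof of Theorem~\ref{T1}. However often two particles are separated by the interface, the accumulated effect is a boundary term up to a small error.

\begin{prop}\label{key}
Let $x,y$ be admissible on $I=[t_0,t_1]\subset J$, and let $z=x-y$ satisfy $|z|\le\eps$ on $I$, where $\eps>0$. Then
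\[
\Big|\int_I\big(\chi(t,x)-\chi(t,y)\big)\,j(t,y)\,dt-P_1z(t_1)+P_0z(t_0)\Big|\le C\eta\eps,
\]
where each of $P_0,P_1$ is the product of a number in $[0,1]$ and a projection of norm at most $\Lambda^2$.
\end{prop}
\begin{proof}
If $\int_I|j(t,y)|\,dt<\eta\eps$, take $P_0=P_1=0$. Otherwise $\eps\le\Lambda\eta$, and we can split $I$ into finitely many consecutive intervals $I_i$ with
\begin{equation}\label{split}
\eta\eps\le\int_{I_i}|j(t,y)|\,dt\le2\eta\eps.
\end{equation}
Put $\eta_i=|I_i|/\eta$, so that $|I_i|\le\eta_i$ and $\sum_i\eta_i\le\eta$.

\step1{Choice of the axes.}
Call $I_i$ a \emph{contact interval} if $\Sigma(t)$ meets $B_{2\eps}(y(t))$ for some $t\in I_i$. In that case let $p_i$ be the trajectory of $w$ through such a point. Then $p_i(t)\in\Sigma(t)\cap B_{1/2}$ on $J$. For an interval $I'$ with $I_i\subset I'\subset I$, let $\mu(I')$ be the mean of $|j(t,y)|$ over $I'$. Gronwall's lemma bounds $|p_i-y|$ on $I'$ by $(2\eps+\Lambda|I'|\mu(I'))e^{\Lambda\eta^2}$. With \eqref{split} we obtain
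\begin{equation}\label{near}
|p_i-y|\le3\eps\ \text{ on }I_i,\qquad|p_i-y|\le C\frac{|I'|}\eta\mu(I')\le C\eta\,\mu(I')\ \text{ on }I'.
\end{equation}
Choose $t(I')\in I'\cap J_0$ at which $|j(t,y)|\ge\mu(I')$. At this time $|j(t,p_i)|\ge\mu(I')/2$. In particular, we may define $\Pi_i=\Pi(t_i^*,p_i(t_i^*))$ with $t_i^*=t(I_i)$.

Let $I_i,I_l$ be contact intervals, and let $I'$ be the convex hull of their union. By \eqref{space} and \eqref{near}, we have $|\Pi(t,p_i)-\Pi(t,p_l)|\le C|I'|/\eta$ at $t=t(I')$. Lemma~\ref{turn}, applied to $p_i$ and to $p_l$, then gives $|\Pi_i-\Pi_l|\le C|I'|/\eta$.

To each remaining interval assign the projection of the last preceding contact interval, or of the first contact interval if none precedes it. If there are no contact intervals at all, use $e_n\otimes e_n$. The hulls of successive contact intervals cover almost every time at most twice. Therefore
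\begin{equation}\label{BV}
\sum_i|\Pi_{i+1}-\Pi_i|\le C\eta.
\end{equation}

\step2{The cylinder between the particles.}
Consider a projection $\Pi=\ell\otimes N$ with $|N|=1$, $\ell\cdot N=1$ and $|\ell|\le\Lambda^2$. Let $D$ be the disc of radius $\eps$ about $0$ in $N^\perp$, and put
\[
\Theta(t,\Pi)=\frac\ell{|D|}\int_D\int_0^{N\cdot z(t)}\chi(t,y(t)+\xi+\sigma N)\,d\sigma\,d\xi.
\]
For $n=1$ the average over $D$ is omitted. The value is unchanged under $(\ell,N)\mapsto(-\ell,-N)$, and
\begin{equation}\label{Theta}
\Theta(t,\Pi)=\vartheta\,\Pi z(t)\ \text{ with some }\vartheta\in[0,1],\qquad|\Theta(t,\Pi)-\Theta(t,\tilde\Pi)|\le C\eps|\Pi-\tilde\Pi|.
\end{equation}
To see the inequality, note that $\Pi^{\mathsf T}N=N$, $\tilde\Pi^{\mathsf T}N\in\R\tilde N$ and $\ell=\Pi N$. For a suitable choice of signs, this gives $|N-\tilde N|+|\ell-\tilde\ell|\le C|\Pi-\tilde\Pi|$. Moreover, the signed indicator functions of the two cylinders differ by at most $C\eps^n|N-\tilde N|$ in $L^1$.

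\step3{The estimate on one interval.}
Writing $[f]_i$ for the increment of $f$ over $I_i$, we claim that
\begin{equation}\label{one}
\int_{I_i}\big((\chi j)(t,x)-(\chi j)(t,y)\big)\,dt=[\Theta(\cdot,\Pi_i)]_i+O(\eta_i\eps).
\end{equation}
If $I_i$ is not a contact interval, the tube of radius $2\eps$ about $y$ lies in one phase. In $G^-$, both the integral and $\Theta$ vanish. In $G^+$, we have $\Theta=\Pi_iz$ and $|\dot z|\le C\eps$, so both terms are $O(|I_i|\eps)$.

Let $I_i$ be a contact interval. Apply Lemma~\ref{level} at $(t_i^*,p_i(t_i^*))$ with $r=5\eps$, and write $\Pi_i=\ell\otimes N^*$. By \eqref{split}, $\kappa\le10\eps/\mu(I_i)\le10\eta_i$. By \eqref{near}, the tube contains $B_{2\eps}(y(t))$ for $t\in I_i$, and the integrals of $|j|$ over $I_i$ along $x$, $y$ and $p_i$ are $O(\eps)$. Let $\Gamma$ be a primitive of the indicator function of $E^+$. The substitution rule and Lemma~\ref{level}(i),(iii) give
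\[
[\Gamma(\phi(\cdot,x))]_i=\int_{I_i}\chi(t,x)\,\frac d{dt}\phi(t,x)\,dt=\int_{I_i}\chi(t,x)\,N^*\cdot j(t,x)\,dt+O(\eta_i\eps).
\]
By Lemma~\ref{turn}, $|(\Id-\Pi_i)j(t,p_i)|\le C|I_i|\,|j(t,p_i)|$ a.e.\ on $I_i$. Since $|x-p_i|\le4\eps$, it follows that $\int_{I_i}|(\Id-\Pi_i)j(t,x)|\,dt\le C|I_i|\eps$. Hence
\begin{equation}\label{exact}
\int_{I_i}(\chi j)(t,x)\,dt=\ell\,[\Gamma(\phi(\cdot,x))]_i+O(\eta_i\eps),
\end{equation}
and the same holds for $y$.

Now fix $t\in I_i$ and $\xi\in D$. By Lemma~\ref{level}(ii), the function $\sigma\mapsto\phi(t,y+\xi+\sigma N^*)$ has derivative $1+O(\eta_i)$. Its values at $\sigma=0$ and $\sigma=N^*\cdot z$ differ by $O(\eta_i\eps)$ from $\phi(t,y)$ and $\phi(t,x)$, respectively. Another substitution yields
\[
\Theta(t,\Pi_i)=\ell\,\big(\Gamma(\phi(t,x))-\Gamma(\phi(t,y))\big)+O(\eta_i\eps).
\]
Together with \eqref{exact}, this proves \eqref{one}.

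Sum \eqref{one} over $i$. By \eqref{BV} and \eqref{Theta}, the increments telescope to $P_1z(t_1)-P_0z(t_0)$ up to $O(\eta\eps)$. Replacing $j(t,x)$ by $j(t,y)$ in the integral adds an error $O(\eta^2\eps)$.
\end{proof}

\section{The ODE for the pathlines}
We return to a two-phase partition of $Q=J\times\Omega$ and to velocities satisfying \eqref{V}. Put
\begin{equation}\label{F}
F(t,x)=\conv\{v^\iota(t,x):\iota\in\{+,-\},\ (t,x)\in\overline{G^\iota}\}.
\end{equation}
\begin{defi}
A \emph{solution} is an absolutely continuous curve with $\dot x(t)\in F(t,x(t))$ a.e. It is \emph{strong} if $u(t,x(t))=0$ for a.e.\ $t$ with $x(t)\in\Sigma(t)$. Problem \eqref{IVP} is \emph{Lipschitz wellposed} if every point of $Q$ has a neighborhood $U$ and a constant $K$ such that
\begin{equation}\label{LW}
|x(t)-y(t)|\le K|x(s)-y(s)|\qquad\text{for all }s,t\in I
\end{equation}
whenever $x,y$ are solutions on an interval $I$ with graphs in $U$.
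\end{defi}
Strong solutions are the solutions in the sense of \cite{Bothe}. They satisfy \eqref{IVP} a.e., whichever of the values $v^\pm$ is used on $\M$.

A measurable, integrably bounded right-hand side admits a local Filippov solution through every point \cite[\S7, Theorem~8]{Fil}. Filippov's regularization of $v$ is contained in $F$, so local solutions always exist. If \eqref{IVP} is Lipschitz wellposed, they are unique in both time directions and coincide with the Filippov solutions. Covering a compact piece of a trajectory by finitely many sets $U$, we also see that the flow maps $\Phi_s^t$ are then locally bi-Lipschitz homeomorphisms between open sets.

In local arguments we may assume that $k$ is constant. Indeed, introduce the new time $\tau(t)=\int_{t_0}^t(1+k)$. The velocities are divided by $1+k$, and Lipschitz functions of $(t,x)$ remain Lipschitz. Null sets and the weak equations are preserved, because $\tau$ and its inverse are absolutely continuous.

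\section{Wellposedness for rough interfaces}
\begin{theo}\label{T1}
Let an arbitrary two-phase partition of $J\times\Omega$ be given. Suppose that \eqref{V}, \eqref{Mass}, \eqref{N} and \eqref{S} hold with locally Lipschitz $\rho^\pm>0$ and locally Lipschitz, symmetric positive definite $A$. Then \eqref{IVP} is Lipschitz wellposed and all solutions are strong.

Suppose in addition that $\Omega=\R^n$, that \eqref{V} and \eqref{S} hold globally with $k\equiv L$, and that $L$ bounds $\rho^\pm$, $1/\rho^\pm$, $|A|$, $|A^{-1}|$ and the Lipschitz constants of $\rho^\pm$ and $A$. Then any two solutions satisfy
\begin{equation}\label{global}
|x(t)-y(t)|\le Ce^{C|t-s|}|x(s)-y(s)|\qquad\text{for all }s,t\in J,
\end{equation}
where $C$ depends only on $n$ and $L$.
\end{theo}
\begin{proof}
After localization, a change of time and a scaling, we may assume that $\Omega=B_1$ and that all the bounds listed in the second part hold there with some $L\ge1$. Constants now depend only on $n$ and $L$. Let $x,y$ be solutions on a compact interval $I$ with $|I|\le\delta$ and with values in $B_\delta$, where $\delta\le1/4$ will be chosen below. Put $z=x-y$ and $\eps=\max_I|z|$. We may assume $\eps>0$, and we shall prove $\eps\le K\min_I|z|$.

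\step1{Reduction to $|u|\le C|\gamma|$ everywhere.}
By \eqref{S}, $|u|\le L^2|\gamma|$ on $\M$. Let $\tilde u$ be the nearest-point projection of $u$ onto the closed ball of radius $L^2|\gamma|$ about $0$. It is Lipschitz in $x$ and equals $u$ on $\M$. Every segment from $\Omega^+(t)$ to $\Omega^-(t)$ meets $\Sigma(t)$, so $\chi(u-\tilde u)$ is Lipschitz in $x$ too. The fields
\[
\tilde v^-=v^-+\chi(u-\tilde u),\qquad\tilde v^+=\tilde v^-+\tilde u
\]
agree with $v^-$ on $G^-\cup\M$ and with $v^+$ on $G^+\cup\M$, respectively. They define the same $v$ and $F$, and we use them from now on.

\step2{An estimate on the scale of the density contrast.}
Let $s\in I$ and $b=|\gamma(s,y(s))|>0$. Put $R=cb$, with $c$ so small that $R\le1/4$ and $b/2\le|\gamma|\le2b$ for $|t-s|<R$, $|\xi-y(s)|<R$. On this cylinder, the fields $w,j$ from \eqref{wj} are bounded by $C$ and are $C/b$-Lipschitz in space. Rescale by
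\[
(t,\xi)\mapsto\big((t-s)/R,\ (\xi-y(s))/R\big)
\]
and restrict to a time interval of length at most $\eta^2$. The assumptions of Section~\ref{geo} then hold with $\Lambda=\Lambda(n,L)$, and solutions in $B_{1/4}$ are admissible by \eqref{vpm}.

This construction is available near every point of any solution at which $\gamma\ne0$. Since $u=0$ where $\gamma=0$, Lemma~\ref{null} shows that all solutions are strong.

Now suppose that $\eps\le R/8$, and let $s'\in I$ with $0\le s'-s\le\eta^2R/2$. For small $\eta$, both rescaled curves stay in $B_{1/4}$ between these times. Put
\[
S(t)=\int_s^t\big(\chi(\cdot,x)-\chi(\cdot,y)\big)\,j(\cdot,y).
\]
Proposition~\ref{key}, applied on each $[s,t]$, gives $|S|\le C\eps$ on $[s,s']$, and
\[
S(s')=P_1z(s')-P_0z(s)+O(\eta\eps).
\]
As the solutions are strong, $\dot z=\gamma(t,y)\dot S+O(\eps)$. The function $\gamma(t,y(t))$ is Lipschitz, so integration by parts yields
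\begin{equation}\label{parts}
(\Id-\gamma_1P_1)\,z(s')=(\Id-\gamma_1P_0)\,z(s)+O(b\eta\eps),\qquad\gamma_1=\gamma(s',y(s')).
\end{equation}
For $\vartheta\in[0,1]$ we have $1-\gamma_1\vartheta\ge L^{-2}$, and for a projection $\Pi$,
\[
(\Id-\gamma_1\vartheta\Pi)^{-1}=\Id+\frac{\gamma_1\vartheta}{1-\gamma_1\vartheta}\,\Pi.
\]
Hence the matrices in \eqref{parts} and their inverses are bounded by $C$. None of these constants depends on $\eta$. Fixing $\eta$ small enough, we obtain $c_0>0$ such that $\eps\le c_0b$ and $0\le s'-s\le c_0b$ imply
\begin{gather}
|z(s')-z(s)|\le Cb\eps,\label{small}\\
|z(s')|\le C|z(s)|+\eps/2,\qquad|z(s)|\le C|z(s')|+\eps/2.\label{large}
\end{gather}

\step3{Summation over the scales.}
Let $b^*=\max_I|\gamma(\cdot,y)|$. We claim that
\begin{equation}\label{sum}
|z(t)-z(s)|\le C_1(\delta+b^*)\,\eps\qquad\text{for all }s<t\text{ in }I.
\end{equation}
Put $s_0=s$, $b_i=|\gamma(s_i,y(s_i))|$ and $s_{i+1}=\min\{t,\ s_i+\max(\eps,c_0b_i)\}$. After finitely many steps we reach $t$. If $c_0b_i\ge\eps$, then \eqref{small} bounds the increment of $z$ by $Cb_i\eps$. This is at most $C(s_{i+1}-s_i)\eps$, except possibly in the last step, where it is at most $Cb^*\eps$. If $c_0b_i<\eps$, then $|\gamma|\le C\eps$ along both curves on $[s_i,s_{i+1}]$. By Step~1, $|\dot z|\le C\eps$ there. Summation gives \eqref{sum}.

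\step4{Conclusion.}
Let $\bar b=1/(4C_1)$ and $\delta\le\bar b$. If $b^*\le\bar b$, then \eqref{sum} shows that $|z|\ge\eps/2$ on $I$. If $b^*>\bar b$ and $\delta$ is small enough, then $|\gamma(\cdot,y)|\ge\bar b/2$ on $I$ and $\max(\eps,|I|)\le2\delta\le c_0\bar b/2$. Thus \eqref{large} holds for all $s\le s'$ in $I$. Taking one of these times to be a maximum point of $|z|$, we get $\eps\le2C\min_I|z|$. This proves \eqref{LW}, with $\delta$ and $K$ depending only on $n$ and $L$.

Under the global assumptions, solutions exist on all of $J$, and the above applies in every unit ball. For $|t-s|\le\delta/(4L)$, the map $\Phi_s^t$ is therefore locally, and hence globally, $K$-Lipschitz on $\R^n$. Composition of such maps gives \eqref{global}.
\end{proof}

Reflection at a wall turns a contact line into an edge of the interface, which Theorem~\ref{T1} permits.

\begin{cor}\label{wall}
Let $\Omega$ have a $\mathcal C^3$-boundary, with distance function $d$. Suppose that the assumptions of the first part of Theorem~\ref{T1} hold with $A=\Id$. Suppose also that \eqref{V} and the assumptions on $\rho^\pm$ hold locally in $J\times\overline\Omega$, that \eqref{S} holds locally on the closure of $\M$ in this set, and that near each point of $J\times\partial\Omega$
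\begin{equation}\label{imp}
|v^\pm\cdot\nabla d|\le k(t)\,d\qquad\text{on }\overline{G^\pm}.
\end{equation}
Then, with $F$ from \eqref{F}, there is a unique local solution in $\overline\Omega$ through every point of $J\times\overline\Omega$. It is strong, and \eqref{LW} holds locally in $J\times\overline\Omega$.
\end{cor}
Condition \eqref{imp} expresses impermeability. It holds if each $v^\pm$ is tangential on the part of the wall wetted by its phase and a $\mathcal C^1$-interface meets the wall transversally.
\begin{proof}
Near a point of the wall, let $x=\Xi(\xi)$ be boundary normal coordinates with $\xi_n=d$. The map $\Xi$ is a $\mathcal C^2$-diffeomorphism. Replace the velocities by $(D\Xi)^{-1}v^\pm\circ\Xi$ and the densities by $|\det D\Xi|\,\rho^\pm\circ\Xi$. All assumptions then hold in $\{\xi_n>0\}$ with $A=D\Xi^{\mathsf T}D\Xi$, and $A_{in}=0$ for $i<n$. Truncate $v_n^\pm$ to the interval $[-k\xi_n,k\xi_n]$. By \eqref{imp}, this leaves $F$ unchanged.

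Extend $v_n^\pm$ as odd functions of $\xi_n$, and extend the other components, $\rho^\pm$ and $A$ as even functions. Reflecting the phases gives a two-phase partition whose interface is the union of $\overline\M$ and its mirror image. Conditions \eqref{V} and \eqref{S} persist.

Away from the wall, the distributions in \eqref{Mass} and \eqref{N} equal their phasewise expressions, which are integrable up to the wall. To see that the wall contributes nothing, multiply a test function $\varphi$ by $\zeta_\delta=\min(1,|\xi_n|/\delta)$. The additional terms are $\int\rho v_n\varphi\,\partial_n\zeta_\delta$ and $\int(Av)_i\varphi\,\partial_n\zeta_\delta$ for $i<n$. The first tends to zero because $|v_n|\le k|\xi_n|$. In the others $(Av)_i$ is even, so only the odd part of $\varphi$ contributes, and this part is $O(\delta)$ on the support of $\partial_n\zeta_\delta$.

Thus Theorem~\ref{T1} applies. Since $|\dot\xi_n|\le k|\xi_n|$ along solutions, the wall and both of its sides are invariant.
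\end{proof}

\section{Wellposedness for rough densities}
A Lipschitz velocity has a merely bounded divergence, so the density it transports need not be continuous, even within one phase. We now allow for this.

We say that $\M$ \emph{has a Lipschitz normal} if, near each of its points and in suitable orthonormal spatial coordinates, $G^\pm=\{\pm(x_n-h(t,x'))>0\}$ with $h$ and $\nabla'h$ Lipschitz in $(t,x')$. This includes the $\mathcal C^{1,2}$-families of \cite{Bothe,BK}, whose normal speed is finite.

\begin{theo}\label{T2}
Let $\M$ have a Lipschitz normal, let \eqref{V} hold, and let $u\in\R\,n_\Sigma$ on $\Sigma(t)$ for a.e.\ $t$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] Problem \eqref{IVP} is Lipschitz wellposed.
\item[(b)] Near every point of $Q$ there is a measurable $\rho>0$, with $\rho$ and $1/\rho$ bounded, such that $\partial_t\rho+\dv(\rho v)=0$ in the sense of distributions.
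\item[(c)] The same holds with $|\partial_t\rho+\dv(\rho v)|\le k(t)$ in place of the equation.
\end{enumerate}
In this case all solutions are strong.

Suppose that $k(t)|x-y|$ in \eqref{V} is replaced by $k(t)\,\omega(|x-y|)$, where $\omega$ is increasing and concave, $\omega(0)=0$ and $\int_0^1dr/\omega(r)=\infty$. Then {\rm(c)} still implies that solutions are strong and unique in both time directions.
\end{theo}
\begin{proof}
Assume (a). For a small ball $B$ about $x_0$ and $t$ near $t_0$, the map $\Phi_{t_0}^t$ is $K$-bi-Lipschitz on $B$. By backward solvability, its image contains a fixed ball $B'$ about $x_0$. The image of Lebesgue measure on $B$ thus has a density $\rho(t,\cdot)$ with $K^{-n}\le\rho\le K^n$ on $B'$. Since $\M$ is null, $\partial_t\Phi_{t_0}^t=v(t,\Phi_{t_0}^t)$ a.e., so $\rho$ solves the continuity equation. This proves (b), which trivially implies (c).

Assume (c). We treat both moduli at once, with $\omega(r)=r$ in the Lipschitz case. It suffices to work near a point of $\M$, with $k$ constant and $L^{-1}\le\rho\le L$.

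\step1{Reduction to a flat interface.}
The time difference quotients of $h$ are uniformly Lipschitz in $x'$. Hence, for a.e.\ $t$, the derivative $\partial_th(t,x')$ exists for all $x'$ and is Lipschitz in $x'$, and the chain rule holds along Lipschitz curves. Take $x_n-h(t,x')$ as the new last coordinate. This bi-Lipschitz change preserves volume and condition (c). The interface becomes $\{x_n=0\}$, and the new velocities are $(v'^\pm,g^\pm)$ with
\[
g^\pm=v_n^\pm-\nabla'h\cdot v'^\pm-\partial_th.
\]
They have modulus $C\omega$ in space, and we write $v=(v',g)$ for the resulting two-phase field. The no-slip condition reads
\begin{equation}\label{ns}
v'^+-v'^-=(g^+-g^-)\,\ell\quad\text{on }\{x_n=0\},\qquad\ell=-\frac{\nabla'h}{1+|\nabla'h|^2},
\end{equation}
where $\ell$ is Lipschitz in $(t,x')$.

\step2{Solutions are strong.}
Test (c) with $\varphi(t,x')(1-|x_n|/\delta)_+$. Along a sequence $\delta\to0$, the means of $\rho$ over $0<\pm x_n<\delta$ converge weakly$^*$ to functions $\bar\rho^\pm$ with values in $[L^{-1},L]$. We obtain $\bar\rho^+g^+=\bar\rho^-g^-$ a.e.\ on $\{x_n=0\}$. So $(g^+,g^-)$ lies in the closed cone $\{(a,\lambda a):a\in\R,\ L^{-2}\le\lambda\le L^2\}$. By continuity in $x'$, this holds for a.e.\ $t$ and all $x'$.

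For a solution $x$, we have $\dot x_n=0$ at a.e.\ time with $x_n=0$. At such times $0\in\conv\{g^+,g^-\}$, and therefore
\begin{equation}\label{graze}
g^+(t,x(t))=g^-(t,x(t))=0.
\end{equation}
By \eqref{ns}, the solution is strong.

\step3{The tangential distance.}
Let $x,y$ be solutions in a small neighborhood, with $|x-y|\le\eps$ on a compact interval $I$ and $\eps>0$ small. Put $\ell_0(t)=\ell(t,y'(t))$ and
\[
q(t,\xi)=\xi'-y'(t)-\ell_0(t)\,(\xi_n-y_n(t)),\qquad f^\pm=v'^\pm-\ell_0g^\pm.
\]
If a ball about $y(t)$ meets the interface, it contains $(y'(t),0)$, where $f^+=f^-$ by \eqref{ns}. Thus $f=v'-\ell_0g$ has oscillation $O(\omega(\eps))$ on balls of radius $O(\eps)$ about $y(t)$. On these balls,
\begin{equation}\label{q}
(\partial_t+v\cdot\nabla)q=f(t,\xi)-f(t,y)-\dot\ell_0\,(\xi_n-y_n)=O(\omega(\eps)).
\end{equation}
In the same way, $\frac d{dt}q(t,x(t))=O(\omega(\eps))$.

\step4{The mass between the particles.}
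Let $\varphi\ge0$ be smooth with integral one and support in the unit ball of $\R^{n-1}$. For $\delta<\eps$, let $H_\delta$ be smooth and nondecreasing, equal to $0$ below $-\delta$ and to $1$ above $\delta$. Define
\[
\psi_\delta=\eps^{1-n}\varphi(q/\eps)\,\big(H_\delta(\xi_n-y_n)-H_\delta(\xi_n-x_n)\big),\qquad\mu_\delta(t)=\int\rho\,\psi_\delta\,d\xi.
\]
The support of $\psi_\delta(t,\cdot)$ lies within $C\eps$ of $y(t)$. By (c), in the sense of distributions,
\[
\dot\mu_\delta=\int\rho\,(\partial_t+v\cdot\nabla)\psi_\delta\,d\xi+O(\eps).
\]
By \eqref{q}, the derivative of the factor $\varphi(q/\eps)$ contributes $O(\omega(\eps))$. The derivative of $H_\delta(\xi_n-x_n)$ contributes
\[
-\int\rho\,\eps^{1-n}\varphi(q/\eps)\,H_\delta'(\xi_n-x_n)\,\big(g(t,\xi)-\dot x_n\big)\,d\xi.
\]
This term is bounded uniformly in $t$ and $\delta$. For a.e.\ $t$, it is $O(\omega(\eps))$ once $\delta$ is small. Indeed, if $x_n(t)\ne0$, then $\xi$ and $x(t)$ lie in the same phase, and otherwise \eqref{graze} applies. The term with $y_n$ is treated alike.

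By Fatou's lemma, $\mu=\lim_{\delta\to0}\mu_\delta$ satisfies $|\dot\mu|\le C\omega(\eps)$ in the sense of distributions. For a.e.\ $t$, the number $\mu(t)$ equals $x_n-y_n$ times an average of $\rho$. Hence $|q(t,x)|+|\mu(t)|$ is comparable to $|z(t)|$, where $z=x-y$. Consequently,
\begin{equation}\label{osg}
|z(t)|\le C_2|z(s)|+C_2|t-s|\,\omega(\eps)
\end{equation}
with some $C_2\ge1$, for almost all $s,t\in I$ and then, by continuity, for all of them.

\step5{Conclusion.}
If $\omega(r)=r$, take $\eps=\max_I|z|$. For $C_2|I|\le1/2$, estimate \eqref{osg} gives \eqref{LW}.

For general $\omega$, suppose that $z(t_0)=0$ and that $z$ does not vanish identically to the right of $t_0$. For large $i$, let $t_i>t_0$ be the first time at which $|z|=\eps_i:=(2C_2)^{-i}$. On $[t_{i+1},t_i]$, estimate \eqref{osg} yields
\[
t_i-t_{i+1}\ge\frac{\eps_i}{2C_2\,\omega(\eps_i)}\ge\frac1{4C_2^2}\int_{\eps_i}^{\eps_{i-1}}\frac{dr}{\omega(r)}.
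\]
The sum over $i$ diverges, a contradiction. The backward direction is identical.
\end{proof}

\section{Failure of uniqueness below Lipschitz regularity}
\begin{theo}\label{T3}
In each of the following situations, two distinct strong solutions can pass through the same point.
\begin{enumerate}
\item[(a)] $n=1$, $\Sigma(t)=\{0\}$, the velocities $v^\pm$ are of class $\mathcal C^\infty$, and \eqref{jump} holds with positive densities $\rho^\pm$ that belong to $\mathcal C^{0,\alpha}$ for every $\alpha<1$.
\item[(b)] $n=2$, and $\Sigma(t)$ is the graph of a smooth function $h(t,\cdot)$, where $h\in\mathcal C^{1,\alpha}(\R^2)$ for every $\alpha<1$. The velocities $v^\pm$ are bounded, continuous and uniformly Lipschitz in $x$, and satisfy the no-slip condition. Moreover, $\partial_t\rho+\dv(\rho v)=0$ on $\R\times\R^2$ for some $\rho>0$ with $\rho$ and $1/\rho$ bounded.
\end{enumerate}
\end{theo}
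Part (a) shows in particular that the sign condition derived from the mass balance in \cite{Bothe}, namely that $v^\pm\cdot n_\Sigma-V_\Sigma$ have the same sign, is not sufficient for uniqueness. Both examples extend to higher dimensions by adding idle coordinates.

\begin{proof}
We construct solutions which merge at $t=0$; reversing time gives branching. For $i\ge i_0$, with $i_0$ large, put
\[
\tau_i=\frac1{i\log^2i},\qquad\theta_i=\frac{\log^4i}i,\qquad t_i=-\sum_{l\ge i}\tau_l.
\]
Then $\theta_i^2\le\tau_i$, and $\theta_i\le C_\alpha\tau_i^\alpha$ for every $\alpha<1$. On $[t_i,t_{i+1}]$ we use the time $\sigma=(t-t_i)/\tau_i\in[0,1]$. For $t\notin[t_{i_0},0)$, the velocities vanish and the interface is $\{x_n=0\}$.

\smallskip\noindent\emph{Proof of} (a).
Let $b\in\mathcal C_c^\infty(0,1)$ be nondecreasing on $[0,\frac12]$, equal to $1$ near $\frac12$ and nonincreasing on $[\frac12,1]$. Let $\tilde b\in\mathcal C_c^\infty(\frac12,1)$ take values in $[0,1]$ and equal $1$ where $b'<0$. Put $\eps_{i_0}=1$ and $\eps_{i+1}=(1-\theta_i)\eps_i$. On $[t_i,t_{i+1}]$ define
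\[
v^+=\eps_i\tau_i^{-1}b'(\sigma),\qquad\rho^+=1-\theta_i\tilde b(\sigma),\qquad\rho^-=1,\qquad v^-=\rho^+v^+,
\]
and let $\rho^\pm=1$ at all other times. Since $\eps_i$ decays faster than any power of $i$, the velocities are smooth. The densities have the stated regularity, and \eqref{jump} holds.

The curve $x=\eps_ib(\sigma)\ge0$ solves $\dot x=v^+$. The solution of $\dot y=v^-$, $y(t_{i_0})=-1$, rises from $-\eps_i$ to $0$ and then falls to $-\eps_{i+1}$ during $[t_i,t_{i+1}]$, so $y\le0$. Both velocities vanish whenever one of the curves touches $0$. Thus $x$ and $y$ are strong solutions, and $x(0)=y(0)=0$.

\smallskip\noindent\emph{Proof of} (b).
The interface will sweep three times through a thin layer. Each such cycle almost restores the density, but leaves a shear behind.

\step1{Three sweeps.}
Let $\beta$ be smooth and nondecreasing, zero on $(-\infty,-2]$ and constant on $[2,\infty)$, with $\beta'=1$ on $[-1,1]$. Choose $\zeta=\zeta(s,a)\in\mathcal C_c^\infty((-\frac12,\frac12)^2)$ with $|\zeta|,|\partial_a\zeta|\le\frac12$ and $\zeta=\zeta_0s$ near the origin, where $\zeta_0>0$. Put
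\begin{gather*}
f_0=f_3=a,\qquad f_1=a+\beta(a),\qquad f_2=a+2\beta(a)+\zeta,\\
\phi_1=a,\qquad\phi_2=a+\zeta,\qquad\phi_3=a+\zeta/2,\qquad(c_1,c_2,c_3)=(1,1,-2).
\end{gather*}
Then $\partial_af_l\ge\frac12$, $\partial_a\phi_l\ge\frac12$ and $f_l-f_{l-1}=c_l\beta(\phi_l)$ for $l=1,2,3$. Define smooth functions $h_l(\lambda,s)$ by $h_l(\phi_l(s,a),s)=f_{l-1}(s,a)$. They are independent of $s$ for $|\lambda|\ge1$, and
\begin{equation}\label{trans}
\partial_\lambda h_l=\frac{\partial_af_{l-1}}{\partial_a\phi_l}\ge\frac13,\qquad\partial_\lambda h_l+c_l\beta'(\lambda)=\frac{\partial_af_l}{\partial_a\phi_l}\ge\frac13.
\end{equation}

Let $\theta$ be a small parameter. During sweep $l$, the interface is $\{\xi_2=h_l(\lambda,\xi_1)\}$, where $\lambda=\lambda(\sigma)$ decreases smoothly from $3$ to $-3$. The velocities below and above the interface are
\[
v^-=0,\qquad v^+=-\dot\lambda\,c_l\beta'(\lambda)\,\big(-\theta^2\partial_sh_l(\lambda,\xi_1),\,1\big).
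\]
Between the sweeps, both velocities vanish and the interface is a horizontal line, which we move smoothly to its next position. We arrange all this in a compact subinterval of $(0,\frac12)$, starting and ending at $\{\xi_2=0\}$. This defines a smooth interface $\xi_2=H(\sigma,\xi_1)$ which is independent of $\theta$ and has bounded derivatives.

\step2{The map produced by one cycle.}
By \eqref{trans}, for small $\theta$ both fields increase $\xi_2-h_l(\lambda,\xi_1)$ at a rate of at least $|\dot\lambda|/4$. A particle at $\xi$ therefore rests until $\lambda$ reaches the value $\lambda_l(\xi)$ determined by $h_l(\lambda_l,\xi_1)=\xi_2$. Afterwards it follows the smooth equation
\[
\frac{d\xi}{d\lambda}=-c_l\beta'(\lambda)\,\big(-\theta^2\partial_sh_l(\lambda,\xi_1),\,1\big).
\]
As $\beta'=0$ for $|\lambda|\ge2$, the map of the complete sweep is obtained, for every $\xi$, by solving this equation from $\lambda_l(\xi)$ to $-3$. It is smooth in $(\xi,\theta^2)$ with bounded derivatives.

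For $\theta=0$, the particle starting at $(s,f_{l-1}(s,a))$ is at
\[
\big(s,\ f_{l-1}+c_l(\beta(\phi_l)-\beta(\lambda))_+\big)
\]
at stage $\lambda$, and it ends at $(s,f_l(s,a))$. These intermediate maps are uniformly bi-Lipschitz. For small $\theta$ they change by $O(\theta^2)$ in the Lipschitz norm, so they remain uniformly bi-Lipschitz.

Since $f_3=f_0$, the map of the whole cycle is $\Psi=\Id+\theta^2Z+O(\theta^4)$ in $\mathcal C^1(\R^2)$, where $Z$ and $DZ$ are bounded and
\[
Z_1(s,a)=-\sum_{l=1}^3c_l\int_{-\infty}^{\phi_l(s,a)}\beta'(\lambda)\,\partial_sh_l(\lambda,s)\,d\lambda.
\]
Near the origin, up to additive constants, $h_1=\lambda$, $h_2=2\lambda-2\zeta_0s$ and $h_3=3\lambda-\zeta_0s/2$. Hence $\partial_aZ_1=2\zeta_0-\zeta_0=\zeta_0$ there.

\step3{Scaling.}
Run the cycle on $[t_i,t_{i+1}]$ with $\theta=\theta_i$, in the variables $x=(\tau_i\xi_1,\tau_i\theta_i\xi_2)$. The interface is the graph of $h=\tau_i\theta_iH(\sigma,x_1/\tau_i)$. This function vanishes near $t_i$ and $t_{i+1}$, its first derivatives are $O(\theta_i)$, and its second derivatives are $O(\theta_i/\tau_i)$. Hence $h\in\mathcal C^{1,\alpha}(\R^2)$ for all $\alpha<1$.

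The velocity $v^+$ becomes $-\dot\lambda c_l\beta'(\lambda)\,\theta_i\,(-\partial_1h,1)$, which is normal to the interface. It has size $O(\theta_i)$ and Lipschitz constant $O(\theta_i^2/\tau_i)=O(1)$. The rescaled cycle map $T_i$ satisfies
\[
|T_i(0)|\le C\tau_i\theta_i^2,\qquad\det DT_i=1+O(\theta_i^2)\quad\text{on }\R^2,
\]
and, with some $c>0$,
\begin{equation}\label{shear}
DT_i(x)=\begin{pmatrix}1&\zeta_0\theta_i\\0&1\end{pmatrix}+O(\theta_i^2)\qquad\text{for }|x|\le c\tau_i\theta_i.
\end{equation}

\step4{Two merging particles.}
Put
\[
m_i=\log^{-3}i,\qquad\eps_{i+1}=(1-\zeta_0\theta_im_i)\eps_i,\qquad z_i=\eps_i(1,-m_i).
\]
Since $\theta_im_i=(\log i)/i$, the sequence $\eps_i$ decays faster than any power of $i$. We may thus choose $\eps_{i_0}>0$ so small that $|z_i|\le c\tau_i\theta_i$ for all $i$. By \eqref{shear}, the vector $d_i=T_i(z_i)-T_i(0)$ satisfies $|d_i|\ge\eps_i/2$ and
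\[
|z_{i+1}-d_i|\le C\big(\theta_im_i^2+m_i-m_{i+1}+\theta_i^2\big)\eps_i\le C\tau_i\eps_i.
\]
Define
\[
Y_i(x)=-T_i(0)+\min\{1,\ |x-T_i(0)|/|d_i|\}\,(z_{i+1}-d_i).
\]
Then $\Lip Y_i\le C\tau_i$ and $\sup|Y_i|=o(\tau_i)$. The map $\Id+Y_i$ sends $T_i(0)$ to $0$ and $T_i(z_i)$ to $z_{i+1}$.

For $\sigma\in[\frac12,1]$, let $v^+=v^-$ be the velocity field of the isotopy $\Id+b(\sigma)Y_i$, where $b$ now rises smoothly from $0$ to $1$ within $(\frac12,1)$. This field is continuous and $C$-Lipschitz in $x$, and it tends to zero uniformly as $i\to\infty$. The velocities $v^\pm$ therefore have the stated regularity on all of $\R\times\R^2$.

The particles which start from $0$ and $z_{i_0}$ at time $t_{i_0}$ are at $0$ and $z_i$ at each time $t_i$. Their paths are distinct strong solutions, and both reach the origin at $t=0$.

\step5{The density.}
For $t<0$, the flow from $t_{i_0}$ to $t$ is a bi-Lipschitz homeomorphism of $\R^2$. Each completed interval $[t_i,t_{i+1}]$ multiplies its Jacobian by $1+O(\tau_i)$, and an incomplete one by a factor in $[C^{-1},C]$. Since $\sum\tau_i<\infty$, the image $\rho(t,\cdot)\,dx$ of Lebesgue measure has a density bounded above and below, uniformly in $t<0$. It solves the continuity equation. As $\rho v$ is bounded, $\rho(t,\cdot)$ has a weak$^*$ limit as $t\uparrow0$. Continue $\rho$ by this limit for $t\ge0$ and by $1$ for $t\le t_{i_0}$. The result solves the continuity equation on $\R\times\R^2$.
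\end{proof}

\end{document}
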